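# Globally Optimal Chance-Constrained Covariance Steering with Memoryless Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariance steering designs the mean trajectory of a noisy linear system together with its feedback gains. For memoryless feedback, the problem has a semidefinite relaxation (SDR) whose size is linear in the horizon. Chance constraints make this relaxation non-convex, so it is usually solved conservatively or locally. In this paper, we solve it globally for systems with both additive and multiplicative noise. Two problems are considered: finite-horizon steering with a terminal covariance bound, and joint design of a steady-state operating point and a static gain. Fixing one reference standard deviation per constraint gives a semidefinite program (SDP) that loses nothing by relaxation, and we prove that its optimal value is jointly convex in the references. Consequently, polynomially many SDPs give an ε-optimal policy, and every Karush–Kuhn–Tucker (KKT) point with positive standard deviations is globally optimal. For the finite horizon, successive linearization converges linearly to the global optimum when the standard deviations are bounded away from zero. Finally, the problem becomes NP-hard, already for one time step, if the terminal covariance is prescribed exactly or if the risk levels are optimized together with the feedback.

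## I. Introduction

Covariance control [1], [2] shapes the uncertainty of a system as well as its mean. In applications, states and inputs must also respect limits with high probability [3]. Such a chance constraint requires the mean to stay a given number of standard deviations away from the limit, and thereby couples the nominal trajectory to the feedback gains.

Memoryless affine feedback is the natural class to implement. For additive noise and no chance constraints, its design is a lossless SDP of size linear in the horizon [4], [5]. However, a standard deviation is the square root of a linear function of the SDP variables, so chance constraints destroy convexity. Existing methods replace the square root by a fixed tangent [5], [6], or update the tangent by the convex–concave procedure [7], whose general theory is local [8]. Convex restrictions and relaxations are also used for multiplicative noise [9], [10]. The same non-convexity arises in steady-state design, where branch and bound has been applied [11].

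In this paper, we determine when the problem can be solved globally and efficiently. With fixed risk levels and an upper bound on the terminal covariance, it is a convex minimization over one scalar per chance constraint, and each evaluation is an SDP of linear size. We deduce a polynomial bound on the number of SDPs, global optimality of KKT points, and a global linear rate for the convex–concave procedure. We then prove that two common variants are NP-hard: exact assignment of the terminal covariance, and joint design of feedback and risk allocation [12], [13].

Several ingredients are known. For additive noise, policies that use the whole disturbance history have a convex parametrization [3], [14], with a number of variables quadratic in the horizon. Convexity in the Youla parameter, together with iterated matrix inequalities, has likewise been used for the stationary additive-noise problem [15]. These parametrizations do not cover multiplicative noise, because a closed-loop trajectory then contains exponentially many products of noise variables. We use the underlying convexity of causal trajectories only in the proofs, and never parametrize them. Our gain reconstruction is the Schur complement step of [4], [5], and the tangent bound is that of [6]. The pattern of a tight inner SDR, a low-rank reconstruction and an outer parameter search appears in secrecy beamforming [16]. That search is one-dimensional, whereas ours has one dimension per constraint and needs convexity. Hardness of risk allocation is known for static distributionally robust programs [17]. To our knowledge, the global guarantees under multiplicative noise, the linear rate, and the two hardness results for covariance steering are new.

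Sections II and III give the model and the problems. Sections IV and V solve the finite-horizon and steady-state problems. Section VI treats the hard variants, Section VII gives an example, and Section VIII concludes.

*Notation:* $X\succeq 0$ means that $X$ is positive semidefinite, $X^\dagger$ is the pseudoinverse, and $\|\cdot\|$ is the Euclidean or spectral norm. $\mathsf Q$ is the standard Gaussian tail function.

## II. System Model

Let $z_k=(x_k,u_k)$ collect the state and the input for $0\le k<N$, and let $z_N=x_N$. The system is
$$x_{k+1}=\Big(F_k+\sum_{l=1}^{L}\delta_{k,l}F_{k,l}\Big)z_k+d_k+w_k. \tag{1}$$
The noise vectors $\omega_k=(\delta_k,w_k)$ are independent over $k$ and independent of $x_0$. They have zero mean and covariance $\operatorname{diag}(I,W_k)$. The mean and covariance of $x_0$ are given. The case $L=0$ is that of additive noise.

A policy is *causal* if each $u_k$ is a square-integrable function of $x_0,\omega_0,\dots,\omega_{k-1}$ and an independent random seed. It is *memoryless affine* if
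$$u_k=v_k+K_k(x_k-\mathbb E x_k). \tag{2}$$
Write the moments of $z_k$ as
$$m_k=\mathbb E z_k=\begin{bmatrix}\mu_k\\ v_k\end{bmatrix},\qquad Z_k=\operatorname{Cov}z_k=\begin{bmatrix}\Sigma_k&U_k^T\\U_k&Y_k\end{bmatrix},$$
with $m_N=\mu_N$ and $Z_N=\Sigma_N$, and put $y=(m_k,Z_k)_{k\le N}$. Since $z_k$ is independent of $\omega_k$, every causal policy satisfies
$$\mu_{k+1}=F_km_k+d_k,\qquad \Sigma_{k+1}=\mathcal F_k(m_k,Z_k), \tag{3}$$
where
$$\mathcal F_k(m,Z)=F_kZF_k^T+\sum_lF_{k,l}(Z+mm^T)F_{k,l}^T+W_k .$$

The cost is
$$J(y)=\sum_{k=0}^N\mathbb E\,(z_k-r_k)^TQ_k(z_k-r_k)=\sum_{k=0}^N\Big[(m_k-r_k)^TQ_k(m_k-r_k)+\operatorname{Tr}(Q_kZ_k)\Big].$$
We assume that $Q_N\succeq0$ and that $Q_k\succeq\rho\operatorname{diag}(0,I)$ for $k<N$, with $\rho>0$.

There are $q\ge1$ chance constraints. The $i$th applies at time $k_i$ and has the form
$$g_i(y):=c_i(y)+\sigma_i(y)\le0, \tag{4}$$
where
$$c_i(y)=\|G_im_{k_i}\|+a_i^Tm_{k_i}-b_i,\qquad \sigma_i(y)=\sqrt{\lambda_{\max}(C_iZ_{k_i}C_i^T+E_i)},\qquad E_i\succeq0 .$$

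The basic example is the half-space constraint
$$a^Tm_k+\kappa\sqrt{a^TZ_ka}\le b. \tag{5}$$
If $L=0$, the noise and $x_0$ are Gaussian, and the policy is (2), then (5) with $\kappa=\mathsf Q^{-1}(p)$ is equivalent to $\Pr(a^Tz_k>b)\le p$, for $0<p<1/2$. For general noise, $\kappa=\sqrt{(1-p)/p}$ guarantees this bound by Cantelli's inequality. The form (4) also includes the usual constraints on the norm of the input.

## III. Problem Formulation

The first problem is finite-horizon steering:
$$\text{(P1)}:\quad\min_{\{v_k,K_k\}}J\quad\text{s.t.}\quad g_i\le0\ \ \forall i,\qquad \mu_N=\mu_f,\qquad\Sigma_N\preceq\Sigma_f .$$
Either terminal condition may be omitted.

The second problem, (P2), has time-invariant data with $W\succ0$ and $Q\succ0$. It minimizes the steady-state stage cost over mean-square stabilizing static affine policies, subject to (4) for the steady-state moments. The operating point and the gain are both design variables.

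We assume that the problem at hand is *strictly feasible*: some admissible policy, with moments $y^s$, has $g_i(y^s)\le-\gamma<0$ for all $i$. Fix $\Delta>0$ with $J(y^s)\le\Delta$. Remark 1 explains how to find such a policy.

## IV. Proposed Solutions to Problem (P1)

### A. Optimal Solution by Convex Search

Let $\mathcal Y$ be the set of all $y$ that have the given initial moments, meet the terminal conditions, and satisfy
$$Z_k\succeq0,\qquad\mu_{k+1}=F_km_k+d_k,\qquad\Sigma_{k+1}\succeq\mathcal F_k(m_k,Z_k).\tag{6}$$
By a Schur complement, $\mathcal Y$ is described by $O(N)$ linear matrix inequalities whose sizes do not depend on $N$. For $L=0$ one may impose equality in the last condition, as in [5]; all proofs below remain valid. The relaxation is
$$\text{(P1-SDR)}:\quad\min_{y\in\mathcal Y}J(y)\quad\text{s.t.}\quad g_i(y)\le0\ \ \forall i .$$
It is non-convex, because $\sigma_i^2$ is convex in $y$ but $\sigma_i$ in general is not.

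**Lemma 1.** *Given $y\in\mathcal Y$, the policy (2) with $K_k=U_k\Sigma_k^\dagger$ has means $m_k$ and covariances $\tilde Z_k\preceq Z_k$. Its moments therefore lie in $\mathcal Y$, and its values of $J$ and $\sigma_i$ are no larger than those of $y$.*

*Proof.* The means agree by (3). Put $T_k=[I;\,K_k]$. Since $Z_k\succeq0$,
$$Z_k-T_k\Sigma_kT_k^T=\operatorname{diag}(0,\;Y_k-U_k\Sigma_k^\dagger U_k^T)\succeq0. \tag{7}$$
If $\tilde\Sigma_k\preceq\Sigma_k$, then $\tilde Z_k=T_k\tilde\Sigma_kT_k^T\preceq Z_k$. As $\mathcal F_k$ is monotone in $Z$, this gives $\tilde\Sigma_{k+1}\preceq\Sigma_{k+1}$. Induction from $\tilde\Sigma_0=\Sigma_0$ completes the proof. ∎

The moments of every feasible causal policy are feasible for (P1-SDR). Hence (P1), (P1-SDR), and the problem with constraints (4) over all causal policies have a common value $J^*$.

A bound on $J$ bounds the second moments of the inputs, and then those of the states by (3). Thus the points of $\mathcal Y$ that satisfy (3) and a given cost bound form a compact set. With Lemma 1, this shows that (P1) and the feasible SDPs below attain their minima. It also gives a bound $\sigma_i\le\bar\sigma$ for all policies of cost at most $\Delta$, with $\log(1+\bar\sigma)$ polynomial in the size of the data and of $\Delta$.

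Averaging two points of $\mathcal Y$ averages their variances. The next lemma supplies a different point, which averages their standard deviations.

**Lemma 2.** *Let $y^1,y^2\in\mathcal Y$, and let $\theta_1,\theta_2\ge0$ sum to one. There is a point $y\in\mathcal Y$, satisfying (3), with*
$$J(y)\le\sum_j\theta_jJ(y^j),\qquad c_i(y)\le\sum_j\theta_jc_i(y^j),\qquad\sigma_i(y)\le\sum_j\theta_j\sigma_i(y^j)\quad\forall i .$$

*Proof.* Run the two policies of Lemma 1 with the same initial state and the same noise, obtaining trajectories $z^1$ and $z^2$. For each noise realization, (1) is affine in $z_k$. Hence $z=\sum_j\theta_jz^j$ is the trajectory of a causal policy. Let $y$ be its moments.

The terminal conditions hold, because $\operatorname{Cov}z_N\preceq\sum_j\theta_j\operatorname{Cov}z_N^j$. The functions $J$ and $c_i$ are convex in the random vector $z$. So is
$$\sigma_i=\max_{\|e\|=1}\Big(\big\|e^TC_i(z_{k_i}-\mathbb Ez_{k_i})\big\|_{L^2}^2+e^TE_ie\Big)^{1/2}, \tag{8}$$
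since it is a maximum of norms of affine functions of $z$. Together with Lemma 1, this gives the three inequalities. ∎

The point $y$ is computable by propagating the mean and covariance of the stacked system $(z^1,z^2)$.

For a vector $\tau>0$ of reference standard deviations, define
$$h_i(y,\tau)=c_i(y)+\frac{\sigma_i(y)^2}{2\tau_i}+\frac{\tau_i}2=g_i(y)+\frac{(\sigma_i(y)-\tau_i)^2}{2\tau_i}. \tag{9}$$
With $M=\Delta/\gamma$, consider
$$\text{(P1.1)}:\quad\phi(\tau)=\min_{y\in\mathcal Y}\Big[J(y)+M\max\{0,h_1(y,\tau),\dots,h_q(y,\tau)\}\Big],$$
$$\text{(P1.2)}:\quad\inf_{\tau>0}\phi(\tau).$$
For fixed $\tau$, (P1.1) is an SDP with $O(N+q)$ blocks. Its Lagrangian is
$$\mathcal L_\lambda(y,\tau)=J(y)+\sum_i\lambda_ih_i(y,\tau).$$
This function is not jointly convex in $(y,\tau)$. Nevertheless, it obeys the following global inequality.

**Proposition 1.** *Let $\lambda\ge0$, and suppose that $y$ minimizes $\mathcal L_\lambda(\cdot,\tau)$ over $\mathcal Y$. Then, for all $y'\in\mathcal Y$ and $\tau'>0$,*
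$$\mathcal L_\lambda(y',\tau')\ge\mathcal L_\lambda(y,\tau)+\sum_i\pi_i(\tau_i'-\tau_i),\qquad\pi_i=\frac{\lambda_i}2\Big(1-\frac{\sigma_i(y)^2}{\tau_i^2}\Big). \tag{10}$$

*Proof.* For $\theta\in[0,1]$, let $J_\theta$, $c_{i,\theta}$ and $s_{i,\theta}$ interpolate linearly between the values of $J$, $c_i$ and $\sigma_i$ at $y$ and at $y'$. Put
$$\ell(\theta,t)=J_\theta+\sum_i\lambda_i\Big(c_{i,\theta}+\frac{s_{i,\theta}^2}{2t_i}+\frac{t_i}2\Big),\qquad t>0 .$$
This function is smooth and jointly convex, since $s^2/t$ is. Lemma 2 gives $y_\theta\in\mathcal Y$ with
$$\ell(\theta,\tau)\ge\mathcal L_\lambda(y_\theta,\tau)\ge\mathcal L_\lambda(y,\tau)=\ell(0,\tau).$$
Hence $\partial_\theta\ell(0,\tau)\ge0$. Also $\nabla_t\ell(0,\tau)=\pi$ and $\ell(1,\tau')=\mathcal L_\lambda(y',\tau')$. The gradient inequality for $\ell$ at $(0,\tau)$ now yields (10). ∎

**Theorem 1.** *The function $\phi$ is convex, and its infimum is $J^*$. A primal–dual solution of (P1.1) gives the subgradient $\pi$ in (10). For $0<\varepsilon\le1$, an exactly feasible policy (2) of cost at most $J^*+\varepsilon$ is obtained by solving*
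$$O\Big(q^2\log\frac{2q\,(1+\Delta+M\bar\sigma)}{\varepsilon}\Big)$$
*instances of (P1.1).*

*Proof.* See Appendix A. ∎

We next turn to local solutions. Let $y$ be feasible for (P1-SDR), with every $\sigma_i(y)>0$. It is a *KKT point* if there is $\lambda\ge0$ such that $\lambda_ig_i(y)=0$ for all $i$ and
$$0\in\nabla J(y)+\sum_i\lambda_i\Big(\partial c_i(y)+\frac{\partial(\sigma_i^2)(y)}{2\sigma_i(y)}\Big)+\mathcal N_{\mathcal Y}(y), \tag{11}$$
where $\mathcal N_{\mathcal Y}$ denotes the normal cone.

**Corollary 1.** *Every such KKT point is globally optimal.*

*Proof.* Put $\tau=\sigma(y)$. Condition (11) says that $y$ minimizes the convex function $\mathcal L_\lambda(\cdot,\tau)$ over $\mathcal Y$. Here $\pi=0$ and $\mathcal L_\lambda(y,\tau)=J(y)$. Taking the infimum over $\tau'$ in (10) gives $J(y')+\sum_i\lambda_ig_i(y')\ge J(y)$. For feasible $y'$, it follows that $J(y')\ge J(y)$. ∎

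**Corollary 2.** *Every local minimizer $\{v_k,K_k\}$ of (P1) with $\Sigma_k\succ0$ for all $k<N$ is a global minimizer.*

*Proof.* Suppose it is not. As in Lemma 2, mix its trajectory with an optimal one, giving the latter weight $\theta>0$. The mixture is feasible and has strictly smaller cost. Lemma 1 converts it into a policy (2) with the same two properties. The moments of the mixture are continuous in $\theta$, and $\Sigma_k\succ0$ at $\theta=0$. Hence the new parameters $(v_k,U_k\Sigma_k^{-1})$ tend to the original ones as $\theta\to0$, contradicting local optimality. ∎

*Remark 1.* Suppose that a policy with margin $\gamma_0$ and cost at most $\Delta$ exists but is not known. Add the constraint $J\le\Delta$ to $\mathcal Y$, and use $\max_ih_i$ as the objective of (P1.1). Both lemmas preserve the added constraint, so the same convex search finds a policy with margin $\gamma_0/2$.

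### B. Optimal Solution by Successive Linearization

A simpler method avoids the outer search. Start from any feasible policy, with moments $y^0$. Given $y^j$, solve the SDP
$$\min_{y\in\mathcal Y}J(y)\quad\text{s.t.}\quad h_i\big(y,\sigma(y^j)\big)\le0\ \ \forall i. \tag{12}$$
Let $y^{j+1}$ be the moments of the policy that Lemma 1 extracts from a solution. This is the convex–concave procedure.

To state its rate, put $\|z-z'\|_u^2=\sum_k\mathbb E\|u_k-u_k'\|^2$ for causal trajectories driven by the same $x_0$ and noise. Their difference obeys the homogeneous part of (1), with zero initial state. By (8), there is therefore a constant $\Lambda>0$, depending only on the data, such that
$$|\sigma_i(z)-\sigma_i(z')|\le\Lambda\|z-z'\|_u\quad\forall i. \tag{13}$$

**Theorem 2.** *Suppose that $\sigma_i\ge\underline\sigma>0$ on $\mathcal Y$ for all $i$, and let $D=\max\{J(y^0),\Delta\}$. Then every iterate is feasible, and*
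$$J(y^j)-J^*\le\Big(1-\min\Big\{\frac14,\ \frac{\gamma\rho\,\underline\sigma}{8\Lambda^2D}\Big\}\Big)^j\big(J(y^0)-J^*\big).$$

*Proof.* See Appendix B. ∎

*Remark 2.* The lower bound on $\sigma_i$ can always be enforced by replacing $E_i$ with $E_i+\eta^2I$, where $0<\eta<\gamma$. This tightens each constraint by at most $\eta$. Mixing an optimal point with $y^s$, with weight $\eta/\gamma$ on the latter, shows that the optimal value rises by at most $M\eta$.

## V. Proposed Solution to Problem (P2)

Replace $\mathcal Y$ by
$$\mathcal Y_\infty=\{(m,Z):\ Z\succeq0,\ \ \mu=Fm+d,\ \ \Sigma\succeq\mathcal F(m,Z)\}.$$
This set contains the steady-state moments of every admissible policy. Define the relaxation and the inner and outer problems as in Section IV-A. The inner SDP now has a single moment block $(m,Z)$.

**Theorem 3.** *Theorem 1 and Corollary 1 hold for (P2). The extracted gain $K=U\Sigma^{-1}$ is mean-square stabilizing.*

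*Proof.* See Appendix C. ∎

## VI. Two Intractable Variants

Lemma 2 relies on two features of (P1). A smaller covariance is never harmful, and the factors $\kappa$ in (5) are fixed. Removing either feature makes the problem hard.

**Theorem 4.** *Let $N=1$ and $L=0$, with $x_0$ standard Gaussian and $w_0=0$. Deciding feasibility is NP-hard for each of the following variants of (P1).*

1. *The terminal bound is replaced by $\Sigma_N=\Sigma_f$, and all constraints have the form (5) with one fixed rational $\kappa>0$. This holds both for policies (2) and for arbitrary causal policies.*
2. *The policy is (2), and the individual chance constraints are replaced by a total risk budget $\sum_i\Pr(a_i^Tz_0>b_i)\le p$, with $p<1/2$.*

*Proof.* See Appendix D. ∎

## VII. Illustrative Example

Let $x_1=x_0+u_0$, with $x_0$ standard Gaussian and no terminal conditions. Take the cost $\mathbb E[(x_1-2)^2+u_0^2]$ and the constraint $v_0+\sqrt{Y_0}\le1$.

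The policies $u_0=1$ and $u_0=-x_0$ are feasible, with $(v_0,Y_0)=(1,0)$ and $(0,1)$. The midpoint $(1/2,1/2)$ of these moments is infeasible, so (P1-SDR) is non-convex. Lemma 2 instead gives the feasible point $(1/2,1/4)$.

For $u_0=v-sx_0$, the cost is $5/2+2(v-1)^2+2(s-1/2)^2$. The optimum is $v=3/4$, $s=1/4$, with value $11/4$. Under the tangent constraint $h(y,\tau)\le0$, the best value is
$$\frac52+\min_s\Big[\frac12\Big(\frac{s^2}\tau+\tau\Big)^2+2\Big(s-\frac12\Big)^2\Big].$$
This function of $\tau$ is convex and equals $11/4$ at $\tau=1/4$. It exceeds $3$ at $\tau=1$, so a fixed tangent can be strictly conservative.

## VIII. Conclusion

With fixed risk levels and a terminal covariance bound, strictly feasible chance-constrained covariance steering can be solved globally by polynomially many SDPs of linear size. This remains true under multiplicative noise and in steady state. Exact covariance assignment and joint risk allocation are NP-hard.

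Our complexity bound counts exact SDP solutions, and we do not claim a single SDP of linear size. Optimality among all causal policies refers to the moment constraints (4). A nonlinear policy may do better if only the underlying probability constraints are imposed.

## Appendix

### A. Proof of Theorem 1

*Convexity.* The objective of (P1.1) is the maximum of $\mathcal L_\lambda(y,\tau)$ over the compact set $\{\lambda\ge0:\sum_i\lambda_i\le M\}$. The Lagrangian is convex in $y$ and affine in $\lambda$, and the minimum in (P1.1) is attained. By the minimax theorem, there is a saddle point $(y,\lambda)$. Proposition 1 then gives
$$\phi(\tau')\ge\inf_{y'\in\mathcal Y}\mathcal L_\lambda(y',\tau')\ge\phi(\tau)+\pi^T(\tau'-\tau).$$
Thus $\phi$ has a subgradient at every point and is convex.

*Recovery of a feasible policy.* Let $y$ solve (P1.1), and put $\nu=\max\{0,\max_ig_i(y)\}$. Apply Lemma 2 to $y$ and $y^s$, with weight $\theta=\nu/(\nu+\gamma)$ on $y^s$. The resulting point has
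$$g_i\le(1-\theta)\nu-\theta\gamma=0 .$$
Since $J\ge0$ and $g_i\le h_i$, its cost is at most
$$J(y)+\theta\Delta\le J(y)+M\nu\le\phi(\tau).$$
Lemma 1 turns it into a feasible policy of cost at most $\phi(\tau)$. In particular, $\phi\ge J^*$.

*Number of SDPs.* Put $\eta=\varepsilon/M$ and $\mathcal B=[\eta,\bar\sigma+\eta]^q$. Let $y^*$ be the moments of an optimal policy, and take $\tau_i=\max\{\sigma_i(y^*),\eta\}$. By (9), $h_i(y^*,\tau)\le\eta/2$. Hence
$$\min_{\mathcal B}\phi\le J^*+\varepsilon/2,$$
which also proves that $\inf\phi=J^*$.

Evaluating (P1.1) at $y^s$ shows that, on $\mathcal B$,
$$0\le\phi\le B:=\Delta+\frac{M(\bar\sigma+\eta)^2}{2\eta}.$$
The ellipsoid method minimizes a convex function with values in $[0,B]$ over a cube in $\mathbb R^q$, to accuracy $\varepsilon/2$, using $O(q^2\log(2+qB/\varepsilon))$ evaluations of the function and a subgradient [18, Sec. 2.2]. Substituting $B$ gives the stated count. The recovery step completes the proof. ∎

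### B. Proof of Theorem 2

Let $z^j$, $z^*$ and $z^s$ be the trajectories of the current, an optimal, and the strictly feasible policy, all driven by the same $x_0$ and noise. Assume inductively that $z^j$ is feasible and that $e:=J(z^j)-J^*\le D$.

For any feasible causal trajectory $z$ and $0<t<1$, the mixture $(1-t)z^*+tz$ is feasible. Since $Q_k\succeq\rho\operatorname{diag}(0,I)$,
$$J^*\le(1-t)J^*+tJ(z)-\rho\,t(1-t)\|z-z^*\|_u^2 .$$
Dividing by $t$ and letting $t\to0$ gives $\rho\|z-z^*\|_u^2\le J(z)-J^*$. Put $\tau_i=\sigma_i(z^j)$. By (13) and the triangle inequality,
$$(\sigma_i(z^*)-\tau_i)^2\le\frac{\Lambda^2e}\rho,\qquad(\sigma_i(z^s)-\tau_i)^2\le\frac{4\Lambda^2D}\rho. \tag{14}$$

Define
$$\beta=\frac{\Lambda^2}{\rho\,\underline\sigma},\qquad\theta=\min\Big\{\frac12,\frac\gamma{4\beta D}\Big\},\qquad\alpha=\frac{2\beta\theta^2e}\gamma .$$
Then
$$\alpha\le\frac{\theta e}{2D}\le\frac\theta2\le\frac\gamma{8\beta D}. \tag{15}$$
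In particular, $z=(1-\theta-\alpha)z^j+\theta z^*+\alpha z^s$ is a convex combination, so its moments $y$ lie in $\mathcal Y$.

Let $s_i$ be the same combination of the three values of $\sigma_i$. By (8), $\sigma_i(y)\le s_i$. Convexity of $c_i$, followed by (14) and (15), gives
$$h_i(y,\tau)\le-\alpha\gamma+\frac{(s_i-\tau_i)^2}{2\tau_i}\le-\alpha\gamma+\beta\theta^2e+4\beta\alpha^2D\le0 .$$
The last step holds because each of the two positive terms is at most $\alpha\gamma/2$. Thus $y$ is feasible for (12), and
$$J(y^{j+1})-J^*\le J(y)-J^*\le(1-\theta)e+\alpha D\le(1-\theta/2)\,e .$$
Finally, $y^{j+1}$ is feasible by $g_i\le h_i$ and Lemma 1. This closes the induction. ∎

### C. Proof of Theorem 3

Since $Q\succ0$, the sublevel sets of $J$ in $\mathcal Y_\infty$ are compact. This gives attainment and the bound $\bar\sigma$. Apart from these facts, Proposition 1, Theorem 1 and Corollary 1 use only Lemmas 1 and 2. It therefore suffices to prove steady-state versions of the two lemmas.

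*Reconstruction.* Let $(m,Z)\in\mathcal Y_\infty$, so that $\Sigma\succeq W\succ0$. Put $K=U\Sigma^{-1}$, $T=[I;\,K]$ and
$$\mathcal T(X)=FTXT^TF^T+\sum_lF_lTXT^TF_l^T,\qquad W'=W+\sum_lF_lmm^TF_l^T .$$
By (7), $\Sigma\succeq\mathcal T(\Sigma)+W'$. As $W'\succ0$, we have $\mathcal T(\Sigma)\preceq c\Sigma$ for some $c<1$. The map $\mathcal T$ preserves the semidefinite order, so $\mathcal T^k\to0$ geometrically. Hence the policy $u=v+K(x-\mu)$ is mean-square stabilizing.

Its steady-state mean is $m$, and its steady-state state covariance is $\sum_{k\ge0}\mathcal T^k(W')\preceq\Sigma$. By (7), its joint covariance is at most $Z$.

*Mixing.* Given $(m^j,Z^j)\in\mathcal Y_\infty$ for $j=1,2$, run the two extracted policies with the same noise, starting from the deterministic states $\mu^j$. Their means are constantly $m^j$, and their covariances never exceed $Z^j$.

The mixed trajectory has constant mean $m=\sum_j\theta_jm^j$. Its covariances satisfy $\Sigma_{k+1}=\mathcal F(m,Z_k)$ and lie in the set
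$$\Big\{Z\succeq0:\ Z\preceq\sum_j\theta_jZ^j,\quad\sigma_i(Z)^2\le\Big(\sum_j\theta_j\sigma_i(Z^j)\Big)^2\ \ \forall i\Big\}.$$
This set is compact and convex, so the averages $\frac1n\sum_{k<n}Z_k$ have a limit point $\bar Z$ in it. The map $\mathcal F(m,\cdot)$ is affine and the $\Sigma_k$ are bounded. Averaging the recursion therefore gives $\bar\Sigma=\mathcal F(m,\bar Z)$. Thus $(m,\bar Z)\in\mathcal Y_\infty$, and it satisfies the inequalities of Lemma 2. ∎

### D. Proof of Theorem 4

We reduce from positive one-in-three satisfiability, which is NP-complete [19]. Given a 0–1 matrix $H$ with $r$ columns and three ones in each row, it asks whether $Hb=\mathbf 1$ for some $b\in\{0,1\}^r$. Let $X_1,\dots,X_r$ be coordinates of $x_0$. Unused coordinates of $x_1$ are set to zero.

*Part 1.* Take $u_0=(P,S)\in\mathbb R^{2r}$ and $x_1=(P,HS)$, with
$$\mu_f=(0,2\kappa\mathbf 1),\qquad\Sigma_f=\operatorname{diag}(I,0).$$
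For each $j$, impose $\mathbb E\zeta+\kappa\sqrt{\operatorname{Var}\zeta}\le0$ on the four variables
$$\zeta=\pm(P_j-X_j)-S_j,\qquad\zeta=\pm(P_j+X_j)+S_j-2\kappa .$$

If $Hb=\mathbf 1$, then the affine policy $S_j=2\kappa b_j$, $P_j=(1-2b_j)X_j$ is feasible.

Conversely, consider any feasible causal policy. Each $P_j$ has mean zero and variance one. Put $o_j=\mathbb E[P_jX_j]$. For any square-integrable $V$, one of the two variances $\operatorname{Var}(\pm V+S_j)$ is at least $\operatorname{Var}V$. Hence
$$\kappa\sqrt{2-2o_j}\le\mathbb ES_j,\qquad\kappa\sqrt{2+2o_j}\le2\kappa-\mathbb ES_j .$$
Adding and squaring gives $4+4\sqrt{1-o_j^2}\le4$. So $o_j=\pm1$, and the two inequalities force $\mathbb ES_j\in\{0,2\kappa\}$. By the terminal mean condition, $b=\mathbb ES/(2\kappa)$ solves the instance.

*Part 2.* Choose an integer $t\ge2$ with $t=O(\sqrt{\log(2r)})$ and $(r+1)\mathsf Q(t)<1/2$. Choose a rational $p$ with
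$$r\mathsf Q(t)\le p<r\mathsf Q(t)+\mathsf Q(4t).$$
Since $1/\mathsf Q(4t)$ is polynomially bounded in $r$, such a $p$ can be computed in polynomial time.

Take $u_0=P\in\mathbb R^r$ and $x_1=HP$, with $\mu_f=t\mathbf 1$ and $\Sigma_f=HH^T$. The risk constraint is $\sum_jR_j\le p$, where
$$R_j=\Pr(P_j<0)+\Pr(t+X_j-P_j<0).$$

If $Hb=\mathbf 1$, then $P_j=b_j(t+X_j)$ has $R_j=\mathsf Q(t)$ and meets the terminal conditions.

Conversely, consider a feasible affine policy. The two variables in $R_j$ sum to $t+X_j$, so $R_j\ge\mathsf Q(t)$ for every $j$. The budget then implies
$$R_j<\mathsf Q(t)+\mathsf Q(4t)<1/2\quad\forall j. \tag{16}$$
Both variables are Gaussian or constant, so both have nonnegative means. Thus $s_j:=\mathbb EP_j/t$ lies in $[0,1]$.

Suppose that $s_j\in[1/3,2/3]$. The standard deviations $\varsigma,\varsigma'$ of the two variables satisfy $\varsigma+\varsigma'\ge1$, and
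$$R_j=\mathsf Q(ts_j/\varsigma)+\mathsf Q\big(t(1-s_j)/\varsigma'\big),$$
with $\mathsf Q(\infty)=0$. This expression is increasing in $\varsigma$ and $\varsigma'$. For a lower bound we may therefore assume $\varsigma+\varsigma'=1$ and, by symmetry, $\varsigma\ge s_j$. There are two cases.

- If $\varsigma'\ge1/6$, then $R_j\ge\mathsf Q(t)+\mathsf Q(4t)$.
- If $\varsigma'<1/6$, then $R_j\ge\mathsf Q(4t/5)$. With $\varphi$ the Gaussian density and $t\ge2$, we have $\mathsf Q(4t/5)-\mathsf Q(t)\ge t\varphi(t)/5\ge\varphi(4t)/(4t)\ge\mathsf Q(4t)$.

Both cases contradict (16). Hence every $s_j$ is at distance less than $1/3$ from some $b_j\in\{0,1\}$. The terminal mean condition gives $Hs=\mathbf 1$. Each entry of the integer vector $Hb$ thus differs from one by less than one, so $Hb=\mathbf 1$. ∎
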